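\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\title{\bf Vertex tensor categories of modules and of twisted modules
do not determine vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
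We disprove the conjecture that a vertex operator algebra can be reconstructed
from its vertex tensor category of modules, and we show that twisted modules do
not repair it. For every sufficiently large $n$ divisible by $24$, we construct at
least $n^{n^{2}/17}$ pairwise nonisomorphic holomorphic vertex operator algebras
of central charge $n$ with the same full automorphism group $G$ and with
equivalent $G$-crossed vertex tensor categories of twisted modules. The
equivalences preserve the underlying Virasoro modules and the $G$-actions on them.
We also give a family with infinite automorphism groups in which the orbifold
anomaly determines the algebra if the topology of the group is remembered,
but not otherwise.
\end{abstract}

\section{Introduction}

Modules for a suitable vertex operator algebra have a whole family of tensor
products, one for each sphere with three punctures and local coordinates.
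Huang and Lepowsky \cite{HL} organized these bifunctors, together with the
isomorphisms coming from sewing, permutations and parallel transport, into a
vertex tensor category. The familiar braided tensor category is extracted from this
structure. In the program on orbifold conformal field theory formulated by Huang
in \cite{H-orb}, the corresponding structure for a group $G$ of automorphisms is a
$G$-crossed vertex tensor category of twisted modules. Huang \cite{H-cof}
constructed $P(z)$-tensor product bifunctors for abelian groups that need not be
finite. For finite groups, $G$-crossed braided tensor categories of twisted modules
are now available by the work of McRae \cite{Mc}, Riesen \cite{R} and Xu \cite{X}.

A braided tensor category does not determine a vertex operator algebra. This
is the starting point of H\"ohn's notion of genus \cite{Ho}.
For example, the modules for the moonshine module $V^{\natural}$ form the
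category of finite-dimensional vector spaces. The introduction of \cite{H-cof}
contrasts this example with the conjecture that a vertex operator algebra
can be reconstructed from its \emph{vertex} tensor category, and gives this
conjecture as a reason for the importance of the $P(z)$-tensor product bifunctors.

In this paper, we show that the conjecture is false. It remains false after two
natural weakenings. One can remember the forgetful functor, as in Tannaka
duality, so that every module comes with its underlying Virasoro module. One can
also remember the full automorphism group and the crossed vertex tensor category
of all twisted modules. Our counterexamples agree in all of these data at the same time.

Our results are as follows. First, for strongly rational vertex operator algebras
of the same central charge, every braided tensor equivalence of module categories
that preserves twists extends to an equivalence of vertex tensor categories
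(Theorem \ref{lift}). In particular, $V^{\natural}$ and the Leech lattice vertex
operator algebra have equivalent vertex tensor categories.

Our main result is Theorem \ref{main}. For every sufficiently large $n\in 24\Z$,
it gives at least
$$n^{n^{2}/17}$$
pairwise nonisomorphic holomorphic vertex operator algebras $V$ of central charge
$n$ with $V_{(1)}=0$ and $\Aut(V)\cong\Z/6\Z$. Any two of them have equivalent
$\Aut(V)$-crossed vertex tensor categories, and the equivalences preserve
underlying modules. So these algebras also have the same twisted characters, with
arbitrary automorphisms inserted. They are orbifolds of lattice vertex operator
algebras by an isometry $g$ of order $6$. We use this order because $1-g$ is then
invertible over $\Z$, so that no part of the torus of inner automorphisms survives
in the orbifold.

Finally, we consider the lattice vertex operator algebras themselves. Their
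automorphism groups are extensions of $\Z/6\Z$ by an infinite abelian group. We show
that these groups are abstractly isomorphic in a way that identifies the anomalies,
and hence the crossed vertex tensor categories of all finite subgroups. No such
isomorphism is continuous unless the algebras are isomorphic (Theorem \ref{infinite}).

The proof of Theorem \ref{lift} is a formal argument of a known kind. It rests on
the relation between balanced categories and framed configuration spaces; see
Bakalov--Kirillov \cite{BK}, Salvatore--Wahl \cite{SW} and, for vertex operator
algebras, Moriwaki \cite{Mo}. The main work is the construction of the examples.
They are analogues of Milnor's isospectral tori \cite{Mi}. We obtain the lattices by
averaging over codes, as in Loeliger \cite{Lo}. That most unimodular lattices have no
unexpected isometries was proved by Bannai \cite{Ba}. The method of lifting
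automorphisms of a fixed point subalgebra through simple currents is due to
Shimakura \cite{S}. Holomorphic vertex operator algebras with prescribed finite
automorphism groups are studied in \cite{FG}.

We mention the limits of these results. The word ``reconstruction'' is also used for
the problem of whether a given category is the module category of \emph{some}
vertex operator algebra, and we do not address that problem. Our examples do not
rule out reconstruction from partition functions in all genera, for which see \cite{CC}.
For the infinite groups in Section 5, we construct the anomaly class of the whole
group, but we use crossed tensor categories only for its finite subgroups.

The paper is organized in the following way. In Section 2, we define equivalences of
vertex tensor categories and of their crossed versions and prove Theorem \ref{lift}.
The lattices are constructed in Section 3. In Subsection 4.1, we construct the
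orbifolds and determine the isomorphisms among them, and in Subsection 4.2, we
prove the main theorem. Infinite groups are discussed in Section 5.

A vertex operator algebra is \emph{strongly rational} if it is simple,
self-contragredient, of CFT type, rational and $C_{2}$-cofinite. It is
\emph{holomorphic} if in addition it is its own only irreducible module. We write
$\Mod(U)$ for the category of grading-restricted $U$-modules. For strongly rational
$U$, this is a modular tensor category \cite{H-rig}. We write $\ii$ for $\sqrt{-1}$.

\section{Vertex tensor categories and their equivalences}

In this section, we recall the construction of vertex tensor categories of modules
and show that their equivalence classes depend only on the braided structure, the
twist and the central charge.

Let $K(r)$ be the moduli space of spheres with one outgoing and $r$ ordered incoming
punctures and with analytic local coordinates at the punctures \cite{H-book}.
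Let $B(r)\subset K(r)$ consist of the spheres $\C\cup\{\infty\}$ with real incoming
punctures $z_{1}>\cdots>z_{r}$, local coordinates $a_{i}(w-z_{i})$ with $a_{i}>0$, and
local coordinate $1/w$ at $\infty$. The spaces $B(r)$ are contractible, and their
union is closed under sewing.

Let $U$ be strongly rational. For $Q\in K(r)$ and $U$-modules $W_{0},\dots,W_{r}$, let
$$\M_{Q}(W_{1},\dots,W_{r};W_{0})\subset
\Hom(W_{1}\otimes\cdots\otimes W_{r},\overline{W}_{0})$$
be the space of $Q$-intertwining maps, that is, of conformal blocks on $Q$.
For $r=2$, the module $W_{1}\boxtimes_{Q}W_{2}$ represents this functor of $W_{0}$.
We write $\boxtimes$ for $\boxtimes_{P(1)}$. We use the following facts; see
\cite{HL}, \cite{H-mf}, \cite{H-de} and \cite{HLZ}, and also \cite{G} for the
convergence of sewing.
\begin{enumerate}
\item The spaces $\M_{Q}$ form an $S_{r}$-equivariant local system on $K(r)$, natural
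in the modules. Over $B(r)$, it is the constant system with fiber
\begin{equation}\label{fiber}
\Hom_{U}(W_{1}\boxtimes(W_{2}\boxtimes(\cdots\boxtimes W_{r})),W_{0}),
\end{equation}
where the empty tensor product is $U$.

\item In terms of \eqref{fiber}, parallel transport along an exchange of two adjacent
punctures is given by the braiding or its inverse, conjugated by associativity
isomorphisms. Parallel transport along a full turn of the $i$-th local coordinate is
given by the twist $e^{2\pi\ii L(0)}$ on $W_{i}$ or its inverse.

\item If $Q_{2}$ can be sewn into the $i$-th puncture of $Q_{1}$, then the composition of
a $Q_{1}$-intertwining map and a $Q_{2}$-intertwining map converges to an intertwining
map for the sewn sphere. After multiplication by a nonzero scalar depending only on
$Q_{1}$, $Q_{2}$ and the central charge, this \emph{sewing map} commutes with parallel
transport. Over the spaces $B(r)$, it is the usual composition of the morphisms
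\eqref{fiber} in the monoidal category $\Mod(U)$.
\end{enumerate}
The scalar in Fact 3 is the sewing factor of the appropriate power of the determinant
line bundle. This is how the central charge enters the definition in \cite{HL}.

\begin{defn}\label{equiv}
{\rm Let $U$ and $\tilde{U}$ be strongly rational and of the same central charge. An
{\it equivalence of vertex tensor categories} is a linear equivalence
$\Phi:\Mod(U)\to\Mod(\tilde{U})$ together with natural isomorphisms
$$\Phi_{Q}:\M_{Q}(W_{1},\dots,W_{r};W_{0})\to
\M_{Q}(\Phi W_{1},\dots,\Phi W_{r};\Phi W_{0})$$
for $r\in\N$ and $Q\in K(r)$ that preserve identity maps and commute with parallel
transport, permutations and sewing. We say that it {\it preserves underlying modules}
if there is also a natural isomorphism $W\cong\Phi W$ of modules for the Virasoro algebra.}
\end{defn}

By the Yoneda lemma, such an equivalence gives natural isomorphisms
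$\Phi W_{1}\boxtimes_{Q}\Phi W_{2}\cong\Phi(W_{1}\boxtimes_{Q}W_{2})$ for all $Q\in K(2)$.
All the structure isomorphisms of the vertex tensor category are defined by universal
properties from parallel transport, permutations and sewing. So they are all preserved.

\begin{thm}\label{lift}
Let $U$ and $\tilde{U}$ be strongly rational and of the same central charge. Every
braided tensor equivalence $\Phi:\Mod(U)\to\Mod(\tilde{U})$ that preserves twists
extends to an equivalence of vertex tensor categories.
\end{thm}
\begin{proof}
For $Q\in B(r)$, define $\Phi_{Q}$ by applying the monoidal functor $\Phi$ to
\eqref{fiber}. Extend the definition to the translates of $B(r)$ under $S_{r}$ by
equivariance.

Replacing each local coordinate $f(w)$, centered at its puncture, by $t^{-1}f(tw)$ and
letting $t$ go to $0$, we deform $K(r)$ onto the space of $r$ distinct points of $\C$
with nonzero tangent vectors. Hence $K(r)$ is path connected, and every path with
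endpoints in $S_{r}B(r)$ is homotopic to a product of paths inside $S_{r}B(r)$, exchanges
of adjacent punctures and full turns of local coordinates. Since $\Phi$ preserves
associativity isomorphisms, braidings and twists, Fact 2 shows that the maps $\Phi_{Q}$
commute with parallel transport along all such paths. Thus they extend uniquely to an
$S_{r}$-equivariant natural isomorphism of local systems on $K(r)$.

It remains to check sewing. Let $\Sigma\subset K(r)\times K(s)$ be the set of pairs
$(Q_{1},Q_{2})$ that can be sewn at the $i$-th puncture. Given a point of $\Sigma$, we use
the deformation above to join it to $B(r)\times B(s)$ by a path in $K(r)\times K(s)$
along which the coordinate discs have radii bounded below. Multiplying the $i$-th local
coordinate of $Q_{1}$ by $R\ge1$ preserves $\Sigma$, and for large $R$ it moves the whole
path into $\Sigma$. So every path component of $\Sigma$ meets $B(r)\times B(s)$.

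By Fact 3 and the equality of the central charges, sewing followed by $\Phi$ and $\Phi$
followed by sewing are two morphisms between the same local systems on $\Sigma$. They
agree over $\Sigma\cap(B(r)\times B(s))$ because $\Phi$ is monoidal. Hence they agree on
$\Sigma$.
\end{proof}

\begin{cor}\label{hol}
Any two holomorphic vertex operator algebras of the same central charge have equivalent
vertex tensor categories. In particular, $V^{\natural}$ cannot be reconstructed from its
vertex tensor category.
\end{cor}
\begin{proof}
Both module categories are the category of finite-dimensional vector spaces with
trivial twist. The Leech lattice vertex operator algebra is holomorphic of central charge
$24$ and, unlike $V^{\natural}$, has nonzero vectors of weight $1$.
\end{proof}

We now turn to twisted modules. Let $G$ be a finite group of automorphisms of a
strongly rational $V$. Then $V^{G}$ is strongly rational, by \cite{CM} for solvable $G$
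and by \cite{R} in general. We need only the solvable case. The algebra $V$ is a
commutative algebra with a $G$-action in $\Mod(V^{G})$. By \cite{K} and \cite{Mc}, the
modules for this algebra are exactly the finite direct sums of $g$-twisted $V$-modules
for $g\in G$. Their tensor products are the relative tensor products over $V$. The
$G$-grading, the $G$-action, the crossed braiding and all the other structure
isomorphisms are induced from $\Mod(V^{G})$ and this algebra; see \cite{CKM} and \cite{Mc}.
Hence an equivalence of the following kind induces an equivalence of the categories of
twisted modules preserving all of these data.

\begin{defn}\label{crossed}
{\rm Two such pairs $(V,G)$ and $(\tilde{V},\tilde{G})$ have {\it equivalent crossed
vertex tensor categories} if there are an isomorphism $\varphi:G\to\tilde{G}$, an
equivalence of vertex tensor categories
$\Phi:\Mod(V^{G})\to\Mod(\tilde{V}^{\tilde{G}})$, and a $\varphi$-equivariant isomorphism
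of algebras $\Phi V\cong\tilde{V}$.}
\end{defn}

An action of a subgroup of $G$ on a twisted $V$-module is an action by $V^{G}$-module
maps. So if $\Phi$ preserves underlying modules, then by naturality the isomorphisms
$W\cong\Phi W$ intertwine all such actions.

We call a strongly rational $U$ \emph{positive} if every irreducible module other than
$U$ has positive lowest weight.

\begin{prop}\label{twists}
If $U$ is positive, then the categorical dimensions of its irreducible modules are
positive. If $U$ and $\tilde{U}$ are positive, then every braided tensor equivalence
$\Mod(U)\to\Mod(\tilde{U})$ preserves twists.
\end{prop}
\begin{proof}
For positive $U$, the categorical dimensions are the quantum dimensions of \cite{DJX},
which are positive; see \cite{DLN}. A fusion category has at most one spherical structure
with positive dimensions \cite[Section 9.5]{EGNO}, and the twist is determined by the
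braiding and the spherical structure.
\end{proof}

\section{A family of even unimodular lattices}

In this section, we construct many lattices with the same theta series whose isometry
groups are cyclic of order $6$. Throughout, $n$ is a sufficiently large multiple of $24$, and
$$k=n/8,\qquad m=n/2,\qquad d=n/4.$$
The \emph{norm} of a vector $x$ is $(x,x)$. All implied constants are absolute.

The fifth power of a Coxeter element is an isometry of $E_{8}$ with minimal polynomial
$x^{2}-x+1$. Let $g$ act in this way on each summand of $\Lambda=E_{8}^{\oplus k}$.
Then $\Lambda$ is a free module over $\mathcal{O}=\Z[\zeta]$, where $\zeta=e^{\pi\ii/3}$ acts as
$g$. Note that $g^{3}=-1$ and $1-g=g^{-1}$, and that no nontrivial power of $g$ fixes a
nonzero vector.

By the prime number theorem for arithmetic progressions, there is a prime
$p\equiv1 \pmod 6$ with
$$n/400\le p\le n/200.$$
Write $p=\varpi\bar{\varpi}$ in $\mathcal{O}$. Then $\Lambda/p\Lambda=P\oplus P^{*}$, where
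$P\cong\Lambda/\varpi\Lambda$ and $P^{*}\cong\Lambda/\bar{\varpi}\Lambda$ are the two
eigenspaces of $g$. They are totally isotropic, dual to each other and of dimension $m$.
For a $d$-dimensional subspace $C\subset P$ with annihilator $C^{\perp}\subset P^{*}$, let
$$L_{C}=p^{-1/2}\{x\in\Lambda\mid x+p\Lambda\in C\oplus C^{\perp}\}.$$
Since $C\oplus C^{\perp}$ is its own orthogonal complement and $p$ is odd, $L_{C}$ is an
even unimodular lattice. It is stable under $g$ and contains $\sqrt{p}\,\Lambda$.

We choose $C$ uniformly at random. Let $u,u'\in P$ be linearly independent and let
$0\ne f\in P^{*}$. Counting nonzero vectors in $C$, in $C/\langle u\rangle$ and in
$C^{\perp}\subset u^{\perp}$ gives
\begin{equation}\label{prob}
\Pr(u\in C)\le p^{-d},\quad
\Pr(u'\in C\mid u\in C)\le p^{-d},\quad
\Pr(f\in C^{\perp}\mid u\in C)\le p^{1-d}.
\end{equation}
The same estimates hold with $(P,C)$ and $(P^{*},C^{\perp})$ interchanged.

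\begin{prop}\label{short}
With probability tending to $1$ as $n\to\infty$, the nonzero vectors of $L_{C}$ of norm at
most $2p$ are exactly the vectors $\sqrt{p}\,\alpha$ for the roots $\alpha$ of $\Lambda$.
\end{prop}
\begin{proof}
Let $N(R)$ be the number of vectors of $\Lambda$ of norm at most $R$. The lattice $\Lambda$
has covolume $1$ and covering radius $\sqrt{k}$. A ball of radius $r$ in $\R^{n}$ has volume
at most $(2\pi e r^{2}/n)^{m}$. Hence
$$N(R)\le\bigl(2\pi e(\sqrt{R}+\sqrt{k})^{2}/n\bigr)^{m}.$$
For large $n$, this gives $N(2p^{2})\le(8\pi e p^{2}/n)^{m}\le(p/2)^{m}$ and
$N(2p)\le(8\pi e)^{m}$.

We have to exclude the vectors $p^{-1/2}x$ with $x\in\Lambda\setminus p\Lambda$ and
$(x,x)\le2p^{2}$. If both components of $x$ in $P\oplus P^{*}$ are nonzero, then
$p^{-1/2}x\in L_{C}$ has probability at most $p^{1-m}$ by \eqref{prob}. If one component is
zero, then $x=\varpi y$ or $x=\bar{\varpi}y$ for some $y\in\Lambda$ with $(y,y)\le2p$, and
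the probability is at most $p^{-d}$. So the probability that some such vector lies in
$L_{C}$ is at most
$$p\,2^{-m}+2(8\pi e)^{m}p^{-m/2},$$
which tends to $0$.
\end{proof}

If $L_{C}$ and $L_{\tilde{C}}$ have the property in Proposition \ref{short}, then an isometry
between them permutes the roots of $\Lambda$. It is therefore given by an element of the
isometry group $O(\Lambda)$, whose order is
\begin{equation}\label{order}
|O(\Lambda)|=|O(E_{8})|^{k}\,k!=n^{n/8}e^{O(n)}.
\end{equation}

\begin{prop}\label{rigid}
For $\gamma\in O(\Lambda)\setminus\langle g\rangle$, we have
$\Pr(\gamma L_{C}=L_{C})\le(4/p)^{d}+d\,p^{1-d}$.
\end{prop}
\begin{proof}
If $\gamma L_{C}=L_{C}$, then the reduction of $\gamma$ modulo $p$ preserves
$C\oplus C^{\perp}$. We distinguish two cases, and in each we call certain vectors of $P$
exceptional.

First suppose that one of the components $P\to P^{*}$ and $P^{*}\to P$ of the reduction is
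nonzero. By symmetry, we may assume that it is $\beta:P\to P^{*}$. Then $\gamma L_{C}=L_{C}$
implies $\beta C\subset C^{\perp}$. We call $u\in P$ exceptional if $\beta u=0$.

Next suppose that both components are zero. Then the commutator of $\gamma$ and $g$ has
finite order and is the identity modulo $p$, so it is the identity by Minkowski's lemma.
Thus $\gamma$ is $\mathcal{O}$-linear. We claim that $\gamma$ is not a scalar on $P$.
Suppose that it is. Use the same $\mathcal{O}$-basis in each copy of $E_{8}$. The coordinates
of the roots then lie in a finite set independent of $n$. For a root $\alpha$, the
$2\times2$ minors of the pair $(\alpha,\gamma\alpha)$ are bounded and are divisible by
$\varpi$. Since $|\varpi|=\sqrt{p}$ is large, they vanish. So every root is an eigenvector
of $\gamma$. The eigenvalues are roots of unity in $\Q(\zeta)$, that is, powers of $\zeta$.
They are all congruent modulo $\varpi$ and hence are equal. Thus
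$\gamma\in\langle g\rangle$, a contradiction. In this case, $\gamma L_{C}=L_{C}$ implies
$\gamma C=C$, and we call $u\in P$ exceptional if it is an eigenvector of $\gamma$.

In both cases, there are at most $2p^{m-1}$ exceptional vectors. Generate $C$ by choosing
$u_{1},\dots,u_{d}$ successively, each uniformly outside the span of the preceding ones.
There are always at least $p^{m}/2$ choices. So all the $u_{i}$ are exceptional with
probability at most $(4/p)^{d}$. Conditioned on one vector $u_{i}$, the subspace $C$ is
uniform among those containing $u_{i}$. If $u_{i}$ is not exceptional, then by \eqref{prob},
the required condition $\beta u_{i}\in C^{\perp}$, respectively $\gamma u_{i}\in C$, has
probability at most $p^{1-d}$. Summing over $i$ finishes the proof.
\end{proof}

\begin{thm}\label{lattices}
There is a set $\mathcal{L}_{n}$ of at least $n^{n^{2}/16}e^{-O(n^{2})}$ pairwise nonisometric
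lattices of the form $L_{C}$, all with the same theta series, such that each
$L\in\mathcal{L}_{n}$ has minimal norm $2p$ and $O(L)=\langle g\rangle$.
\end{thm}
\begin{proof}
The bound in Proposition \ref{rigid} is $n^{-n/4}e^{O(n)}$, so its product with
\eqref{order} tends to $0$. Together with Proposition \ref{short}, this shows that for at
least half of the subspaces $C$, the minimal vectors of $L_{C}$ are the rescaled roots and
$O(L_{C})=\langle g\rangle$. There are at least $p^{d^{2}}=n^{n^{2}/16}e^{-O(n^{2})}$
subspaces $C$, and each isometry class contains at most $|O(\Lambda)|$ of these lattices.

The theta series of $L_{C}$ is a modular form of weight $n/2$ for $SL_{2}(\Z)$. It is
determined by the numbers of vectors of norm $2j$ for $1\le j\le n/24$. These vectors lie
in a ball of radius $\sqrt{n/12}$, and their mutual distances are at least
$\sqrt{2p}\ge\sqrt{n/200}$. Comparing volumes, there are at most
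$(1+2\sqrt{200/12})^{n}<10^{n}$ of them. So at most $10^{n^{2}/24}$ theta series occur,
and the theorem follows from the pigeonhole principle.
\end{proof}

\section{Nonisomorphic vertex operator algebras with equivalent crossed
vertex tensor categories}

In this section, we construct the counterexamples as orbifolds of the lattice vertex
operator algebras $V_{L}$ for $L\in\mathcal{L}_{n}$.

\subsection{The orbifolds and their isomorphisms}

Let $L\in\mathcal{L}_{n}$. We have $\h=L\otimes\C=\h_{+}\oplus\h_{-}$, where $g$ acts on
$\h_{\pm}$ as $\zeta^{\pm1}$. The subspaces $\h_{\pm}$ are isotropic and dual to each other.
Let
$$T=\{e^{2\pi\ii h(0)}\mid h\in\h\}\cong\h/L.$$
Since $L$ has no roots, $\Aut(V_{L})$ is an extension of $O(L)$ by $T$ \cite{DN}. Let
$\hat{g}$ be a lift of $g$. Since $1-g$ is an automorphism of $L$, the centralizer of
$\hat{g}$ in $T$ is trivial. In particular, $\hat{g}^{6}=1$ and
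\begin{equation}\label{autVL}
\Aut(V_{L})=T\rtimes\langle\hat{g}\rangle.
\end{equation}

For $i=1,\dots,5$, there is a unique irreducible $\hat{g}^{i}$-twisted module, and it has
the form
\begin{equation}\label{twisted}
V_{L}(\hat{g}^{i})=M(1)(g^{i})\otimes X_{i};
\end{equation}
see \cite{DL} and \cite{EMS}. Here $M(1)(g^{i})$ is the twisted Fock space of $\h$, and
$\dim X_{i}=\det(1-g^{i})^{1/2}\le2^{m}$. The lowest weight is $m\rho_{i}$, where
$\rho_{i}=\frac{1}{2}\cdot\frac{i}{6}(1-\frac{i}{6})$, that is,
\begin{equation}\label{rho}
\rho_{1}=\rho_{5}=\tfrac{5}{72},\qquad\rho_{2}=\rho_{4}=\tfrac{1}{9},\qquad
\rho_{3}=\tfrac{1}{8}.
\end{equation}
All these lowest weights are greater than $2$. Since $24$ divides $n$, we also have
$m\rho_{1}\in\frac{1}{6}\Z$.

Let $U_{L}=V_{L}^{\langle\hat{g}\rangle}$. Under these conditions, the results of van Ekeren,
M\"oller and Scheithauer \cite[Section 5]{EMS} give the following. The algebra $U_{L}$ has
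$36$ irreducible modules $W^{(i,j)}$, for $i,j\in\Z/6\Z$. For fixed $i$, they are the
eigenspaces of an operator $\phi_{i}$ on $V_{L}(\hat{g}^{i})$ that implements $\hat{g}$ and
satisfies $\phi_{i}^{6}=1$. We have
\begin{equation}\label{fusion}
W^{(i,j)}\boxtimes W^{(i',j')}\cong W^{(i+i',j+j')},\qquad
e^{2\pi\ii L(0)}\big|_{W^{(i,j)}}=\zeta^{ij}.
\end{equation}
Moreover, $V_{L}=\coprod_{j}W^{(0,j)}$, and
$$V(L)=\coprod_{i\in\Z/6\Z}W^{(i,0)}$$
is a holomorphic vertex operator algebra of central charge $n$. Let $\sigma$ be the
automorphism of $V(L)$ that acts as $\zeta^{i}$ on $W^{(i,0)}$. Its fixed point subalgebra
is $U_{L}$. Note that $U_{L}$ is positive.

\begin{prop}\label{preserve}
For $L,\tilde{L}\in\mathcal{L}_{n}$, we have $V(L)_{(1)}=0$, and every isomorphism
$\psi:V(L)\to V(\tilde{L})$ maps $U_{L}$ onto $U_{\tilde{L}}$.
\end{prop}
\begin{proof}
Neither the twisted modules nor the nonzero vectors of $L$ contribute to the weights at
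most $2$. Taking $g$-invariants in the Fock space, we find that $V(L)_{(1)}=0$ and that
$V(L)_{(2)}$ is spanned by the vectors $a(-1)b(-1)\one$ for $a\in\h_{+}$ and $b\in\h_{-}$.
We identify this vector with the endomorphism $x\mapsto(b,x)a$ of $\h_{+}$. Then
$V(L)_{(2)}=\End(\h_{+})$, and the Heisenberg relations give
$$u_{1}v=uv+vu,\qquad u_{3}v=\operatorname{tr}(uv)\one.$$
Hence
$$I_{L}=\{u\in V(L)_{(2)}\mid u_{1}u=2u,\ u_{3}u=\one\}$$
is the irreducible variety of idempotents of rank $1$. Its elements are the vectors
$u=a(-1)b(-1)\one$ with $(a,b)=1$. The map $\psi$ restricts to an isomorphism of varieties
$I_{L}\to I_{\tilde{L}}$.

Such a vector $u$ is the conformal vector of the Heisenberg subalgebra generated by $a$ and
$b$. So $u_{1}$ is diagonalizable on untwisted and twisted Fock spaces. On the Fock space
in $V_{L}$ with momentum $\lambda\in L$, its eigenvalues lie in $f_{\lambda}(u)+\N$, where
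$f_{\lambda}(u)=(a,\lambda)(b,\lambda)$. On $V_{L}(\hat{g}^{i})$ for $i\ne0$, its eigenvalues
lie in $\rho_{i}+\frac{1}{6}\N$, which is contained in $\Q\setminus\Z$ by \eqref{rho}.

Let $\lambda\ne0$. Its components in $\h_{+}$ and $\h_{-}$ are complex conjugates of each
other, so both are nonzero. Thus $f_{\lambda}$ is the trace pairing with an endomorphism of
rank $1$. The trace pairing with an endomorphism is constant on $I_{L}$ only if the
endomorphism is a scalar. So $f_{\lambda}$ is not constant. An irreducible complex variety
is not a countable union of proper closed subsets. Therefore there is $u\in I_{L}$ such
that $f_{\lambda}(u)\notin\Q$ and $f_{\tilde{\lambda}}(\psi u)\notin\Q$ for all nonzero
$\lambda\in L$ and $\tilde{\lambda}\in\tilde{L}$.

For this $u$, the subalgebra $U_{L}$ is exactly the sum of the eigenspaces of $u_{1}$ on
$V(L)$ whose eigenvalues are not in $\Q\setminus\Z$. The same is true of $U_{\tilde{L}}$ and
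$(\psi u)_{1}$. Since $\psi$ intertwines these two operators, $\psi(U_{L})=U_{\tilde{L}}$.
\end{proof}

\begin{prop}\label{iso}
The vertex operator algebras $V(L)$ for $L\in\mathcal{L}_{n}$ are pairwise nonisomorphic,
and $\Aut(V(L))=\langle\sigma\rangle\cong\Z/6\Z$.
\end{prop}
\begin{proof}
Let $\psi:V(L)\to V(\tilde{L})$ be an isomorphism. By Proposition \ref{preserve}, we can
pull back $U_{\tilde{L}}$-modules along $\psi$ to $U_{L}$-modules. This preserves lowest
weights and fusion rules. The only irreducible $U_{L}$-modules of lowest weight $1$ are
$W^{(0,1)}$ and $W^{(0,-1)}$, and similarly for the irreducible $U_{\tilde{L}}$-modules
$\tilde{W}^{(i,j)}$. So by \eqref{fusion}, there is a sign $\epsilon$ such that
$\tilde{W}^{(0,j)}$ pulls back to $W^{(0,\epsilon j)}$ for every $j$.

Thus $V_{L}$ and $V_{\tilde{L}}$ are simple current extensions of $U_{L}$ by the same modules.
Such an extension is unique up to an isomorphism that is the identity on $U_{L}$
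\cite[Proposition 5.3]{DM}. So $\psi|_{U_{L}}$ extends to an isomorphism
$\hat{\psi}:V_{L}\to V_{\tilde{L}}$. On the weight $1$ subspaces, $\hat{\psi}$ is an isometry.
It carries $L$ to $\tilde{L}$, because the lattice is the set of joint eigenvalues of the
zero modes of the weight $1$ vectors. Hence $L=\tilde{L}$.

Now $\hat{\psi}$ is an automorphism of $V_{L}$ that maps $W^{(0,j)}$ to $W^{(0,\epsilon j)}$.
So it normalizes $\langle\hat{g}\rangle$. By \eqref{autVL}, $\hat{\psi}=t\hat{g}^{l}$ for some
$t\in T$ and $l\in\Z$. The element $t\hat{g}t^{-1}$ lies in $\langle\hat{g}\rangle$ and lifts
$g$, so it equals $\hat{g}$. Hence $t=1$ and $\psi$ is the identity on $U_{L}$. By Schur's
lemma, $\psi$ acts on each $W^{(i,0)}$ as a scalar. Since $V(L)$ is simple, these scalars
form a character of $\Z/6\Z$. Thus $\psi\in\langle\sigma\rangle$.
\end{proof}

\subsection{The crossed vertex tensor categories}

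In this subsection, we compare the categories of twisted modules for the algebras $V(L)$.
We first consider the underlying modules.

\begin{prop}\label{vir}
There is a subset $\mathcal{L}_{n}^{0}\subset\mathcal{L}_{n}$ with at least $n^{n^{2}/17}$
elements such that for each $(i,j)$, the isomorphism class of $W^{(i,j)}$ as a Virasoro
module is the same for all $L\in\mathcal{L}_{n}^{0}$.
\end{prop}
\begin{proof}
The character of $V_{L}$ is determined by the theta series of $L$. A nontrivial power of
$g$ fixes no nonzero vector of $L$. So the graded trace of the corresponding power of
$\hat{g}$ on $V_{L}$ is its graded trace on the Fock space of momentum $0$. Hence the
characters of the modules $W^{(0,j)}$ do not depend on $L\in\mathcal{L}_{n}$.

For $i\ne0$, the operator $\phi_{i}$ preserves the lowest weight space $X_{i}$ of
\eqref{twisted} and acts on the Heisenberg modes through $g$. So the characters of the
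modules $W^{(i,j)}$ are determined by the multiplicities of the six possible eigenvalues
of $\phi_{i}$ on $X_{i}$. For the five values of $i$ together, there are at most
$(2^{m}+1)^{30}$ possibilities. By Theorem \ref{lattices}, one of them occurs for at least
$n^{n^{2}/16}e^{-O(n^{2})}\ge n^{n^{2}/17}$ lattices.

Fock spaces with real momenta and twisted Fock spaces are unitary Virasoro modules.
Hence each $W^{(i,j)}$ is a direct sum of irreducible lowest weight Virasoro modules of
central charge $n$. The multiplicities in such a sum are determined by its character.
\end{proof}

\begin{thm}\label{main}
For every sufficiently large $n\in24\Z$, there are at least $n^{n^{2}/17}$ pairwise
nonisomorphic holomorphic vertex operator algebras of central charge $n$, each with zero
weight $1$ subspace and with full automorphism group $\Z/6\Z$, such that any two of them,
$V$ and $\tilde{V}$, have the following properties:
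\begin{enumerate}
\item There is an equivalence of vertex tensor categories $\Mod(V)\to\Mod(\tilde{V})$
that preserves underlying modules.

\item The pairs $(V,\Aut(V))$ and $(\tilde{V},\Aut(\tilde{V}))$ have equivalent crossed vertex
tensor categories, by an equivalence that preserves underlying modules.
\end{enumerate}
\end{thm}
\begin{proof}
We take the algebras $V(L)$ for $L\in\mathcal{L}_{n}^{0}$. By Propositions \ref{preserve},
\ref{iso} and \ref{vir}, only Properties 1 and 2 remain to be proved. Let $V=V(L)$ and
$\tilde{V}=V(\tilde{L})$. They are isomorphic as Virasoro modules by Proposition \ref{vir}.
So Property 1 follows from Corollary \ref{hol}.

By \eqref{fusion}, all the simple objects of $\Mod(U_{L})$ are invertible. By Proposition
\ref{twists}, they have dimension $1$. So the self-braiding of $W^{(i,j)}$ is the scalar given
by its twist, which is $\zeta^{ij}$. A pointed braided fusion category is determined by this
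quadratic form. More precisely, every isomorphism of the groups of simple objects that
preserves the forms is induced by a braided tensor equivalence \cite[Section 8.4]{EGNO}.
We obtain a braided tensor equivalence
$$\Phi:\Mod(U_{L})\to\Mod(U_{\tilde{L}}),\qquad\Phi W^{(i,j)}\cong\tilde{W}^{(i,j)}.$$
It preserves twists by \eqref{fusion}. By Theorem \ref{lift}, it extends to an equivalence of
vertex tensor categories.

The algebras $\Phi V$ and $\tilde{V}$ are commutative algebra structures on
$\coprod_{i}\tilde{W}^{(i,0)}$ in which the product of any two summands is nonzero. Their
products differ by a $2$-cocycle on $\Z/6\Z$ with values in $\C^{\times}$, and every such
cocycle is a coboundary. So there is an isomorphism of algebras $\Phi V\cong\tilde{V}$
preserving the summands. It therefore intertwines the generators $\sigma$ of the two
automorphism groups.

Finally, choose isomorphisms of Virasoro modules $W^{(i,j)}\to\Phi W^{(i,j)}$ by Proposition
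\ref{vir}. Since $\Mod(U_{L})$ is semisimple, they extend to a natural isomorphism
$W\cong\Phi W$. This proves Property 2.
\end{proof}

\begin{rema}
{\rm One could also remember the tensor products of \emph{elements}, that is, the maps
$W_{1}\otimes W_{2}\to\overline{W_{1}\boxtimes_{P(z)}W_{2}}$ between the underlying spaces.
For $W_{1}=W_{2}=V$, this map is $u\otimes v\mapsto Y(u,z)v$. So these data contain the vertex
operator map itself, and reconstruction from them is a tautology. Theorem \ref{main} says
that they cannot be recovered from the categories, the bifunctors, the structure
isomorphisms and the underlying modules.}
\end{rema}

\section{Infinite groups of automorphisms}

In this section, we consider the algebras $V_{L}$ for $L\in\mathcal{L}_{n}$ and their infinite
automorphism groups $G_{L}=T\rtimes\langle\hat{g}\rangle$.

We first recall anomalies; see \cite{K}, \cite{Mc} and \cite{DNR}. Let $F$ be a finite group
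of automorphisms of a holomorphic $V$. There is one irreducible twisted module for each
element of $F$, and the associativity isomorphisms among these modules define a class
$\omega_{F}\in H^{3}(F,\C^{\times})$, the \emph{anomaly}. Anomalies are compatible with
restriction to subgroups and with conjugation in $\Aut(V)$. The braided category
$\Mod(V^{F})$ is the Drinfeld center of $\mathrm{Vec}_{F}^{\omega_{F}}$, and $V$ corresponds to
the algebra of functions on $F$ with its $F$-action. If $F$ is cyclic of order $N$ with a
chosen generator $t$, then $\omega_{F}$ determines, and is determined by, the lowest weight
of the irreducible $t$-twisted module modulo $\frac{1}{N}\Z$.

Let $T_{f}=(L\otimes\Q)/L$ be the torsion subgroup of $T$, and let
$G_{f}=T_{f}\rtimes\langle\hat{g}\rangle$. The subspace $L\otimes\Q=p^{-1/2}\Lambda\otimes\Q$ of $\h$
does not depend on $L$. Fix a $g$-stable $\Q$-linear complement $D$ of it. Then
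$T=T_{f}\times D$ and $G_{L}=D\rtimes G_{f}$. In group homology and cohomology, all groups are
regarded as discrete.

\begin{prop}\label{anomaly}
There is a unique class $\omega_{L}\in H^{3}(G_{L},\C^{\times})$ whose restriction to each finite
subgroup is the anomaly of that subgroup. Any class in $H^{3}(G_{L},\C^{\times})$ is determined
by its restrictions to $\langle\hat{g}\rangle$ and to the finite cyclic subgroups of $T$.
\end{prop}
\begin{proof}
Since $\C^{\times}$ is divisible, $H^{3}(\,\cdot\,,\C^{\times})=\Hom(H_{3}(\,\cdot\,,\Z),\C^{\times})$.

For $s>0$, the group $H_{s}(D)=\bigwedge^{s}_{\Q}D$ is a $\Q$-vector space. Since $G_{f}$ is
locally finite, $H_{r}(G_{f},H_{s}(D))=0$ for $r,s>0$. Also $H_{0}(G_{f},H_{3}(D))=0$, because
$\hat{g}^{3}$ acts on $H_{3}(D)$ as $-1$. By the Lyndon--Hochschild--Serre spectral sequence,
the inclusion induces an isomorphism $H_{3}(G_{f})\cong H_{3}(G_{L})$. The group $H_{3}(G_{f})$
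is the direct limit of the groups $H_{3}(F)$ over the finite subgroups $F\subset G_{f}$. So the
anomalies of these subgroups come from a unique class $\omega_{L}$. An arbitrary finite
subgroup $F$ of $G_{L}$ is conjugate to a subgroup of $G_{f}$, since $H^{1}(F,D)=0$. As inner
automorphisms act trivially on cohomology, $\omega_{L}$ restricts to the anomaly of $F$.

The groups $H_{s}(\Q/\Z)$ for $s>0$ are $\Q/\Z$ for odd $s$ and $0$ for even $s$, and
$\Q/\Z\otimes\Q/\Z=0$. The K\"unneth formula for $T_{f}\cong(\Q/\Z)^{n}$ then gives
$H_{2}(T_{f})=0$ and
$$H_{3}(T_{f})\cong\bigoplus_{i}H_{3}(\Q/\Z)\oplus\bigoplus_{i<j}\Tor(\Q/\Z,\Q/\Z).$$
The third homology of the diagonal subgroup of the $i$-th and $j$-th factors projects onto
the corresponding $\Tor$ summand. This is dual to the fact that the square of a generator
of $H^{2}(\Z/N\Z,\Z)$ generates $H^{4}(\Z/N\Z,\Z)$. So $H_{3}(T_{f})$ is generated by classes
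coming from finite cyclic subgroups.

Finally, $1-g$ is invertible on $T_{f}$ and acts as $0$ on $H_{2}(\langle\hat{g}\rangle,T_{f})$, so
this group vanishes. The spectral sequence for $G_{f}=T_{f}\rtimes\langle\hat{g}\rangle$ now
shows that $H_{3}(G_{f})$ is generated by the images of $H_{3}(T_{f})$ and
$H_{3}(\langle\hat{g}\rangle)$. This proves the second statement.
\end{proof}

\begin{thm}\label{infinite}
Let $L,\tilde{L}\in\mathcal{L}_{n}$.
\begin{enumerate}
\item There is a group isomorphism $\varphi:\Aut(V_{L})\to\Aut(V_{\tilde{L}})$ with
$\varphi^{*}\omega_{\tilde{L}}=\omega_{L}$. For every finite subgroup $F$ of $\Aut(V_{L})$, the pairs
$(V_{L},F)$ and $(V_{\tilde{L}},\varphi(F))$ have equivalent crossed vertex tensor categories.

\item There is a continuous isomorphism $\varphi$ with $\varphi^{*}\omega_{\tilde{L}}=\omega_{L}$ if and
only if $V_{L}\cong V_{\tilde{L}}$, that is, if and only if $L=\tilde{L}$.
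\end{enumerate}
\end{thm}
\begin{proof}
Let $t\in T_{f}$ have order $N$, and represent it by $\lambda/N$ with $\lambda\in L$. The
irreducible $t$-twisted module is the sum of the Fock spaces with momenta in one of the
cosets $L\pm\lambda/N$. Its weights lie in $(\lambda,\lambda)/(2N^{2})+\frac{1}{N}\Z$. So the
anomaly of $\langle t\rangle$ determines, and is determined by,
\begin{equation}\label{cyclic}
(\lambda,\lambda)/2\pmod N.
\end{equation}

For a prime $\ell\ne p$, both $L\otimes\Z_{\ell}$ and $\tilde{L}\otimes\Z_{\ell}$ equal
$p^{-1/2}\Lambda\otimes\Z_{\ell}$. Each of $L\otimes\Z_{p}$ and $\tilde{L}\otimes\Z_{p}$ is the direct
sum of two eigenspaces of $g$, which are free of rank $m$, isotropic and dual to each other.
So there is a $g$-equivariant isometry between them too. These local isometries give a
$g$-equivariant isomorphism between the torsion subgroups of the two tori, and it preserves
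\eqref{cyclic}. We extend it to $\varphi$ by taking the identity on $D$ and matching the chosen
lifts of $g$. The twisted modules for these two lifts have the same lowest weight $m\rho_{1}$.
By Proposition \ref{anomaly}, $\varphi^{*}\omega_{\tilde{L}}=\omega_{L}$.

Let $F$ be a finite subgroup. By the description of $\Mod(V_{L}^{F})$ recalled above, there
is a braided tensor equivalence $\Mod(V_{L}^{F})\to\Mod(V_{\tilde{L}}^{\varphi(F)})$ that carries the
algebra $V_{L}$ equivariantly to $V_{\tilde{L}}$. Every nontrivial element of $F$ either lies in
$T_{f}$ or is conjugate to a nontrivial power of $\hat{g}$. In both cases, its twisted module
has positive lowest weight. Every irreducible $V_{L}^{F}$-module occurs in $V_{L}$ or in one
of these twisted modules. So $V_{L}^{F}$ is positive, and so is $V_{\tilde{L}}^{\varphi(F)}$.
Proposition \ref{twists} and Theorem \ref{lift} now finish the proof of Part 1.

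Suppose that $\varphi$ is a continuous isomorphism with $\varphi^{*}\omega_{\tilde{L}}=\omega_{L}$. It is an
isomorphism of real Lie groups, so it identifies the maximal compact subgroups
$(L\otimes\R)/L$ and $(\tilde{L}\otimes\R)/\tilde{L}$ of the identity components. On these subgroups,
it is induced by a group isomorphism $f:L\to\tilde{L}$. For primitive $\lambda\in L$, the invariant
\eqref{cyclic} gives $(\lambda,\lambda)/2\equiv(f\lambda,f\lambda)/2\pmod N$ for every $N$. So $f$ is an
isometry and $L=\tilde{L}$. The converse is clear.
\end{proof}

\begin{rema}
{\rm Suppose that the twisted $V_{L}$-modules for all the elements of $G_{L}$ are given a
tensor category structure in which the irreducible ones are invertible, and which extends
the structures for the finite subgroups. By Proposition \ref{anomaly}, its associativity class
must be $\omega_{L}$. So by Theorem \ref{infinite}, such a tensor category, graded by the abstract
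group $G_{L}$, is the same for all $L\in\mathcal{L}_{n}$.}
\end{rema}

\begin{thebibliography}{EGNO}

\bibitem[BK]{BK}
B. Bakalov and A. Kirillov, Jr., {\it Lectures on Tensor Categories and Modular Functors},
University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[Ba]{Ba}
E. Bannai, Positive definite unimodular lattices with trivial automorphism groups,
{\it Mem. Amer. Math. Soc.} {\bf 85} (1990), no. 429.

\bibitem[CM]{CM}
S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras,
arXiv:1603.05645.

\bibitem[CC]{CC}
S. Carpi and G. Codogni, Vertex operator algebras, partition functions and Teichm\"uller
modular forms, arXiv:2605.26972.

\bibitem[CKM]{CKM}
T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra
extensions, {\it Mem. Amer. Math. Soc.} {\bf 295} (2024), no. 1472.

\bibitem[DJX]{DJX}
C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory,
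{\it Trans. Amer. Math. Soc.} {\bf 365} (2013), 6441--6469.

\bibitem[DL]{DL}
C. Dong and J. Lepowsky, The algebraic structure of relative twisted vertex operators,
{\it J. Pure Appl. Algebra} {\bf 110} (1996), 259--295.

\bibitem[DLN]{DLN}
C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory,
{\it Algebra Number Theory} {\bf 9} (2015), 2121--2166.

\bibitem[DM]{DM}
C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge,
{\it Int. Math. Res. Not.} (2004), no. 56, 2989--3008.

\bibitem[DN]{DN}
C. Dong and K. Nagatomo, Automorphism groups and twisted modules for lattice vertex
operator algebras, {\it Contemp. Math.} {\bf 248} (1999), 117--133.

\bibitem[DNR]{DNR}
C. Dong, S.-H. Ng and L. Ren, Orbifolds and minimal modular extensions, arXiv:2108.05225.

\bibitem[EMS]{EMS}
J. van Ekeren, S. M\"oller and N. Scheithauer, Construction and classification of
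holomorphic vertex operator algebras, {\it J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

\bibitem[EGNO]{EGNO}
P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\it Tensor Categories},
Math. Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem[FG]{FG}
Finite groups as full automorphism groups of holomorphic vertex operator algebras,
preprint, arXiv:2612.41424.

\bibitem[G]{G}
B. Gui, Convergence of sewing conformal blocks, {\it Commun. Contemp. Math.} {\bf 26} (2024).

\bibitem[H\"o]{Ho}
G. H\"ohn, Genera of vertex operator algebras and three-dimensional topological quantum
field theories, {\it Fields Inst. Commun.} {\bf 39} (2003), 89--107.

\bibitem[H1]{H-book}
Y.-Z. Huang, {\it Two-Dimensional Conformal Geometry and Vertex Operator Algebras},
Progress in Math. 148, Birkh\"auser, 1997.

\bibitem[H2]{H-mf}
Y.-Z. Huang, Genus-zero modular functors and intertwining operator algebras,
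{\it Internat. J. Math.} {\bf 9} (1998), 845--863.

\bibitem[H3]{H-de}
Y.-Z. Huang, Differential equations and intertwining operators,
{\it Commun. Contemp. Math.} {\bf 7} (2005), 375--400.

\bibitem[H4]{H-rig}
Y.-Z. Huang, Rigidity and modularity of vertex tensor categories,
{\it Commun. Contemp. Math.} {\bf 10} (2008), 871--911.

\bibitem[H5]{H-orb}
Y.-Z. Huang, Representation theory of vertex operator algebras and orbifold conformal field
theory, {\it Contemp. Math.} {\bf 768} (2021), 221--252.

\bibitem[H6]{H-cof}
Y.-Z. Huang, Cofiniteness and $P(z)$-tensor product bifunctors in orbifold theories
associated to abelian but not-necessarily-finite groups, arXiv:2601.12834.

\bibitem[HL]{HL}
Y.-Z. Huang and J. Lepowsky, Tensor products of modules for a vertex operator algebra and
vertex tensor categories, in: {\it Lie Theory and Geometry}, Progress in Math. 123,
Birkh\"auser, 1994, 349--383.

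\bibitem[HLZ]{HLZ}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, VIII,
arXiv:1110.1931.

\bibitem[K]{K}
A. Kirillov, Jr., Modular categories and orbifold models,
{\it Comm. Math. Phys.} {\bf 229} (2002), 309--335.

\bibitem[Lo]{Lo}
H.-A. Loeliger, Averaging bounds for lattices and linear codes,
{\it IEEE Trans. Inform. Theory} {\bf 43} (1997), 1767--1773.

\bibitem[Mc]{Mc}
R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory,
{\it Comm. Math. Phys.} {\bf 383} (2021), 1939--2019.

\bibitem[Mi]{Mi}
J. Milnor, Eigenvalues of the Laplace operator on certain manifolds,
{\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 51} (1964), 542.

\bibitem[Mo]{Mo}
Y. Moriwaki, Vertex operator algebra and parenthesized braid operad, arXiv:2209.10443.

\bibitem[R]{R}
A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[SW]{SW}
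P. Salvatore and N. Wahl, Framed discs operads and Batalin--Vilkovisky algebras,
{\it Q. J. Math.} {\bf 54} (2003), 213--231.

\bibitem[S]{S}
H. Shimakura, The automorphism group of the vertex operator algebra $V_{L}^{+}$ for an even
lattice $L$ without roots, {\it J. Algebra} {\bf 280} (2004), 29--57.

\bibitem[X]{X}
S. Xu, $G$-crossed braided tensor categories of twisted modules, arXiv:2610.29130.

\end{thebibliography}

\end{document}
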